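\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}

\begin{document}

\begin{center}
{\Large\bf Divergence of Feedback Normal Form Power Series\\[4pt]
for Analytic Control Systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We settle, in the negative, the convergence problem for Kang's normal form of analytic single-input control systems with controllable linearization. In every dimension $n\geq 3$, all the Kang normal forms of a generic system diverge, as do all the transformations producing them. The same holds for the canonical, dual normal, and dual canonical forms of Tall and Respondek. The proof rests on the differential equations satisfied by a normalizing transformation. Along a distinguished surface these form a degenerate parabolic system, and a non-characteristic initial value problem shows that it has too few analytic solutions. For generic systems in dimension three, we give a modified normal form that is unique and convergent.
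\end{abstract}

\noindent{\bf Keywords}: Control system, feedback equivalence, normal form power series, determining equations, divergence, singular trajectory.

\medskip
\noindent{\bf 2020 Mathematics subject classification}: 93B10, 93B17, 58K50, 35A10

\tableofcontents

\section{Introduction.}

A control system can be written in many ways, since neither the coordinates on its state space nor the parametrization of its input is intrinsic. A normal form singles out one of these presentations. For controllable linear systems this is done by the Brunovsk\'y form, \cite{Br}. For nonlinear systems near an equilibrium, Krener, \cite{Kr}, and Kang and Krener, \cite{KK}, adapted Poincar\'e's degree by degree normalization of vector fields, and Kang, \cite{K}, carried the procedure to all orders. He showed that every single-input system with controllable linearization is formally feedback equivalent to
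\begin{equation}\label{kang}
\dot x_j=x_{j+1}+\sum_{i=j+2}^n x_i^2\,P_{j,i}(x_1,\ldots,x_i),\quad 1\leq j\leq n-2,\qquad \dot x_{n-1}=x_n,\qquad \dot x_n=v,
\end{equation}
where the $P_{j,i}$ are formal power series. Tall and Respondek, \cite{TR03}, refined \eqref{kang} to a canonical form, and constructed dual versions of both. These forms underlie the formal approach to the symmetries, feedforward structure, and bifurcations of control systems, which is surveyed in \cite{RT}.

This paper concerns the question, left open by these works, of whether an analytic system can be brought to its normal form by an analytic feedback transformation; see \cite{RT}. The positive results known to us apply to special classes: feedback linearizable systems, \cite{JR}, which include all those of dimension $n\leq2$, a class of three-dimensional systems, \cite{K}, and a class of strict feedforward systems, \cite{TR10}. We know of no earlier example of divergence. Two features make the question delicate. First, there are no small divisors. Second, the transformation to \eqref{kang} depends on an arbitrary power series in one variable, so that the divergence of one normalization says little about the others.

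Our starting point is the work of Olver, Sabzevari, and Valiquette, \cite{OSV}, on normal forms under Lie pseudo-group actions. Their idea is to regard the normalizing transformation and the normal form as the unknowns in a system of differential equations, the \emph{normal form determining equations}. When the normalizations amount to a well-posed initial value problem for this system, convergence follows from the Cartan--K\"ahler Theorem. In this way they recover the Chern--Moser theorem, and further normal forms in CR geometry are treated in \cite{Sa}. We apply this idea, though not their theorem, to the feedback pseudo-group, and find that a well-posed initial value problem can also be used to prove \emph{divergence}.

Our main result, Theorem \ref{main}, states that in every dimension $n\geq3$ an analytic system that is generic in the sense of Baire has no convergent normal form \eqref{kang}, however the arbitrary series is chosen. The canonical and dual forms diverge as well. In fact, one cannot even arrange analytically that the nonlinear terms vanish to second order along the $(x_1,x_2)$-plane.

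The argument has four steps. In Section \ref{sec:lin} we describe an invariant covector field along the trajectories of a system, and its behavior under a family of time changes that depend on a function $\delta$ of one variable. In Section \ref{sec:det} we use this covector to restrict the determining equations to the $(x_1,x_2)$-plane. The result is a degenerate parabolic system, for which the curve of equilibria, where the formal theory places its free data, is characteristic. In Section \ref{sec:ivp} we instead place the data on a transverse curve, and treat $\delta$ as one more unknown. It turns out that $\delta$ is determined, on a fixed disc, by the data on an arbitrarily small disc, with an explicit bound. Hence almost no $\delta$ can occur. Finally, in Section \ref{sec:formal} we show that formal equivalences between nondegenerate analytic systems converge, which transfers the divergence from the transformations to the normal forms. After proving the main theorem in Section \ref{sec:main}, we show in Section \ref{sec:three} how a change of normalization restores convergence when $n=3$.

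Several ingredients are classical. The source of the divergence is the one in Kovalevskaya's example for the heat equation, \cite{Ko}. We use shrinking norms as in Ovsyannikov, \cite{Ov}, a covering argument in the manner of Kolmogorov and Tikhomirov, \cite{KT}, and a category argument of the kind that Siegel, \cite{Si}, applied to Birkhoff normalizations. The use of singular trajectories as feedback invariants goes back to Bonnard, \cite{Bo}, and Jakubczyk, \cite{J}; see also \cite{AZ}. Proving convergence of a formal map by composing it with an analytic map of full generic rank is a standard device in CR geometry, \cite{BER}.

\begin{remark}
One system, introduced in Example \ref{ex1}, accompanies the constructions throughout. A reader who wishes to see the mechanism first may turn to Example \ref{ex3}.
\end{remark}

\section{Control Systems and Normal Forms.}\label{sec:sys}

\subsection{Prepared Systems.}

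We consider germs of real or complex analytic systems
\begin{equation}\label{sys}
\dot\xi=f(\xi)+g(\xi)\,u,\qquad f(0)=0,
\end{equation}
of dimension $n\geq3$, with scalar input $u$, whose linearization at the origin is controllable. A \emph{feedback transformation} has the form
\begin{equation}\label{fb}
\xi=\Phi(x),\qquad u=\alpha(x)+\beta(x)\,v,
\end{equation}
where $\Phi(0)=0$, $\alpha(0)=0$, $\beta(0)\neq0$, and $d\Phi(0)$ is invertible. It is \emph{formal} or \emph{analytic} according to the nature of the series $\Phi,\alpha,\beta$. Real systems will be complexified whenever convenient.

Let $e_i$ denote the standard basis vectors. By a linear feedback transformation, we may assume that the linearization is the Brunovsk\'y system $\dot x=Ax+bv$, where $Ax=(x_2,\ldots,x_n,0)$ and $b=e_n$. Now rectify $g$ by a map tangent to the identity, and absorb the last component of $f$ into the input. Setting $N=n-1$ and $\xi=(y_1,\ldots,y_N,w)$, we obtain a \emph{prepared system}
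\begin{equation}\label{prep}
\dot y=F(y,w),\qquad \dot w=u,\qquad\text{where}\qquad F=(y_2,\ldots,y_N,w)+O(2).
\end{equation}
We identify this system with $F$. Taking $F_N(y,w)$ as a new coordinate in place of $w$, we can further arrange that $F_N=w$.

\begin{definition}
The prepared system \eqref{prep} is \emph{nondegenerate} if $\kappa=\partial_w^2F_1(0)\neq0$.
\end{definition}

\begin{lemma}\label{equiv}
A formal feedback transformation between two systems with linear part $Ax+bv$ has $d\Phi(0)=\lambda I$ for some $\lambda\neq0$. The equivalences from a prepared system $F$ to a prepared system $\widetilde F$ are given by the invertible maps $(y,w)\mapsto(X(y),W(y,w))$ that fix the origin and satisfy
\begin{equation}\label{eq:equiv}
dX(y)\,F(y,w)=\widetilde F\bigl(X(y),W(y,w)\bigr).
\end{equation}
They preserve nondegeneracy.
\end{lemma}

\begin{proof}
The matrix $T=d\Phi(0)^{-1}$ maps $b$ to a multiple of $b$, and $T(A+bk)=AT$ for some row vector $k$. Hence its first row annihilates the vectors $(A+bk)^jb$, $0\leq j\leq n-2$, whose span is that of $e_2,\ldots,e_n$. The first row is therefore $\lambda e_1^T$. Each subsequent row is the preceding one multiplied by $A+bk$, and so $T$ is scalar.

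An equivalence of prepared systems preserves the direction of $\partial_w$, so its first $N$ components are independent of $w$. The first $N$ equations of the system then give \eqref{eq:equiv}, while the last one determines $\alpha$ and $\beta$. If $(X,W)$ has linear part $\lambda I$, the coefficient of $w^2$ in the first component of \eqref{eq:equiv} gives $\lambda\kappa=\lambda^2\widetilde\kappa$.
\end{proof}

Thus nondegeneracy is a well-defined property of the system \eqref{sys}. It means that $P_{1,n}(0)\neq0$ in \eqref{kang}.

\begin{example}\label{ex1}
Our running example is the nondegenerate system
\begin{equation}\label{model}
F=(y_2+w^2,\ y_3,\ \ldots,\ y_N,\ w),\qquad \kappa=2,
\end{equation}
which for $n=3$ reads $F=(y_2+w^2,w)$. It is already in the form \eqref{kang}.
\end{example}

\subsection{Planar Linearization.}

The \emph{dual normal form} of \cite{TR03} is $\dot x=Ax+bv+\widetilde g(x)\,v$, where
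\begin{equation}\label{dual}
\widetilde g_1=\widetilde g_n=0,\qquad \widetilde g_j=\sum_{i=n-j+2}^n x_i\,Q_{j,i}(x_1,\ldots,x_i),\quad 2\leq j\leq n-1.
\end{equation}
The \emph{canonical form} and the \emph{dual canonical form} are the special cases of \eqref{kang} and \eqref{dual} in which further coefficients have been normalized. Every system \eqref{sys} is formally equivalent to a system of each of these four types, \cite{K,TR03}. We will only use one property that they have in common.

\begin{definition}\label{planar}
Let $\mathcal I=(x_3,\ldots,x_n)$ be the ideal of the plane $\Pi=\{x_3=\cdots=x_n=0\}$. A formal or analytic system
\[
\dot x=Ax+bv+\widetilde f(x)+\widetilde g(x)\,v
\]
is \emph{linear along $\Pi$} if the components of $\widetilde f$ lie in $\mathcal I^2$ and those of $\widetilde g$ lie in $\mathcal I$. A \emph{planar linearization} of a prepared system is a complex analytic feedback transformation \eqref{fb}, with $d\Phi(0)=I$, that makes it linear along $\Pi$.
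\end{definition}

The sums in \eqref{kang} and \eqref{dual} only involve $i\geq3$, so all four normal forms are linear along $\Pi$. The condition $d\Phi(0)=I$ is no restriction. Indeed, $d\Phi(0)$ is scalar by Lemma \ref{equiv}, and the scalings $(x,v)\mapsto(\lambda x,\lambda v)$ preserve linearity along $\Pi$.

\section{Linearization Along Trajectories.}\label{sec:lin}

The first part of this section recalls a construction from the theory of time-varying linear systems; see \cite{AMP} for its use in nonlinear control.

\subsection{Brunovsk\'y Covectors.}

Let $\dot y=G(y,w)$ be a holomorphic system with state $y\in\C^m$, scalar input $w$, and complex time $\tau$. A \emph{variation} along a trajectory $(y(\tau),w(\tau))$ is a solution $(q,\eta)$ of $\dot q=G_y\,q+G_w\,\eta$. Given a covector field $\omega$ along the trajectory, set
\begin{equation}\label{Bj}
\omega^{(0)}=\omega,\quad \omega^{(j+1)}=\dot\omega^{(j)}+\omega^{(j)}G_y,\qquad B_0=G_w,\quad B_{j+1}=G_yB_j-\dot B_j.
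\end{equation}

\begin{lemma}\label{brun}
The following conditions are equivalent.
\begin{itemize}
\item[\rm(a)] $\omega^{(j)}B_0=0$ for $0\leq j\leq m-2$.
\item[\rm(b)] $\omega B_j=0$ for $0\leq j\leq m-2$.
\item[\rm(c)] Whenever a variation satisfies $q(\tau_0)=0$, the function $\omega q$ vanishes to order at least $m$ at $\tau_0$.
\end{itemize}
\end{lemma}

\begin{proof}
We have
\[
\frac{d}{d\tau}\bigl(\omega^{(i)}B_j\bigr)=\omega^{(i+1)}B_j-\omega^{(i)}B_{j+1},\qquad
\frac{d}{d\tau}\bigl(\omega^{(j)}q\bigr)=\omega^{(j+1)}q+\bigl(\omega^{(j)}B_0\bigr)\eta.
\]
The first identity gives the equivalence of (a) and (b), by induction on $i+j$. If (a) holds, the second shows that the $j$-th derivative of $\omega q$ is $\omega^{(j)}q$ for $j\leq m-1$, which proves (c). Otherwise, let $j\leq m-2$ be the first index with $\omega^{(j)}B_0\not\equiv0$. When $q(\tau_0)=0$, the derivative of $\omega q$ of order $j+1$ at $\tau_0$ is $(\omega^{(j)}B_0)\,\eta$, which is nonzero for suitable $\tau_0$ and $\eta$.
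\end{proof}

We call such an $\omega$ a \emph{Brunovsk\'y covector}. By (c), this notion is invariant under feedback transformations.

A prepared system can be viewed either as an $n$-dimensional system with input $u$, or as the $N$-dimensional system $\dot y=F(y,w)$ with input $w$. The two have the same Brunovsk\'y covectors. To see this, write $\omega^{(j)}=a_j\,dy+c_j\,dw$ for the former, so that $a_{j+1}=\dot a_j+a_jF_y$ and $c_{j+1}=\dot c_j+a_jF_w$. Condition (a) says that $c_0=\cdots=c_{N-1}=0$. This holds if and only if $c_0=0$ and $a_jF_w=0$ for $j\leq N-2$.

From now on, the vectors $B_j$ refer to $\dot y=F(y,w)$. Let $w_j$ stand for the $j$-th time derivative of $w$, and put
\[
z=(y,w_0,\ldots,w_{N-2})\in\C^{2N-1}.
\]
By induction, $B_j$ is a function of $(y,w_0,\ldots,w_j)$ which is analytic in $(y,w_0)$, polynomial in the other variables, and satisfies
\begin{equation}\label{Bprop}
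B_j(0)=e_{N-j},\qquad \frac{\partial B_j}{\partial w_j}=(-1)^jF_{ww},\qquad 0\leq j\leq N-1.
\end{equation}
For small $z$ there is thus a unique covector $\omega(z)=dy_1+\sum_{i\geq2}\omega_i(z)\,dy_i$ annihilating $B_0,\ldots,B_{N-2}$. It is analytic in $z$, with $\omega(0)=dy_1$, and every Brunovsk\'y covector is a multiple of it. Its first derivative \eqref{Bj} has the form
\begin{equation}\label{omega1}
\omega^{(1)}=\varpi(z)+w_{N-1}\,\varrho(z),\qquad\text{where}\qquad \varrho=\frac{\partial\omega}{\partial w_{N-2}},
\end{equation}
and $\varpi$ is analytic. Differentiating $\omega B_{N-2}=0$ with respect to $w_{N-2}$ and using \eqref{Bprop}, we find
\begin{equation}\label{rho}
\varrho(0)\,e_2=(-1)^{N-1}\kappa.
\end{equation}

\begin{example}\label{ex2}
For the system \eqref{model}, $B_j=e_{N-j}+2(-1)^jw_j\,e_1$. Therefore
\[
\omega=dy_1-2\sum_{j=0}^{N-2}(-1)^jw_j\,dy_{N-j},\qquad \varpi=dy_2,\qquad \varrho=2(-1)^{N-1}dy_2.
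\]
\end{example}

\subsection{Time Changes.}

Given a germ of an analytic function $\delta$ of one variable, define
\begin{equation}\label{Fdelta}
F^\delta=\frac F\mu,\qquad\text{where}\qquad \mu=1+\delta(y_1)\,F_1(y,w).
\end{equation}
This is again a prepared system, with the same $\kappa$. Its trajectories are those of $F$, traversed in the new time $d\tau'=\mu\,d\tau=d\tau+\delta(y_1)\,dy_1$.

\begin{lemma}\label{time}
If $\omega'$ is a Brunovsk\'y covector along a trajectory of $F^\delta$, then $\omega'-\omega'(F^\delta)\,\delta\,dy_1$ is a Brunovsk\'y covector along the corresponding trajectory of $F$.
\end{lemma}

\begin{proof}
Let $(q,\eta)$ be a variation for $F$, and set $\vartheta=\delta\,q_1/\mu$, $\ q'=q-\vartheta F$, $\ \eta'=\eta-\vartheta\dot w$. The $\tau$-derivative of $\mu\vartheta=\delta(y_1)\,q_1$ equals $d\mu(q,\eta)$, and so $\mu\dot\vartheta=d\mu(q',\eta')$. Hence
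\[
\frac{dq'}{d\tau}=F_yq'+F_w\eta'-\dot\vartheta F=\mu\,\bigl(F^\delta_yq'+F^\delta_w\eta'\bigr),
\]
which says that $(q',\eta')$ is a variation for $F^\delta$. If $q(\tau_0)=0$ then $q'(\tau_0)=0$, and therefore $\omega'q'=\omega'q-\omega'(F^\delta)\,\delta\,q_1$ vanishes there to order at least $N$. Now apply Lemma \ref{brun}.
\end{proof}

\section{The Normal Form Determining Equations.}\label{sec:det}

Fix a nondegenerate prepared system $F$ with $F_N=w$. The covectors $\omega,\varpi,\varrho$ will always be those of $F$. Suppose that $F^\delta$ has a planar linearization $(y,w)=\Phi(x)$. We derive a closed system of differential equations for the surface $\Phi(\Pi)$.

Since $d\Phi(0)=I$, the functions $s=y_1$ and $t=x_2$ are local coordinates on this surface. On it we write $y=y(s,t)$, $w=w(s,t)$, $x_1=h(s,t)$, so that $y_s=e_1$, $y_t=e_2$, and $h_s=1$ at the origin. Set
\[
V=F_1(y,w),\qquad w_j=(V\partial_s)^jw,\qquad z=(y,w_0,\ldots,w_{N-2}).
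\]
These are holomorphic functions of $(s,t)$. Finally, with the covectors evaluated at $z(s,t)$, put
\begin{equation}\label{US}
E=\frac{t}{V\,\omega(y_s)^2},\qquad U=E\,(\omega\wedge\varrho)(y_s,y_t),\qquad S=\frac{E\,(\omega\wedge\varpi)(y_s,y_t)-1}{V}.
\end{equation}

\begin{proposition}\label{det}
We have $V=t/(h_s-t\,\delta)$. The functions $U$ and $S$ are holomorphic, with $U(0,0)=(-1)^{N-1}\kappa\neq0$, and $z$ satisfies the determining equations
\begin{equation}\label{deteq}
V y_s=F(y,w),\qquad V\partial_sw_j=w_{j+1}\quad(0\leq j<N-2),\qquad U\,\partial_sw_{N-2}+S=\delta(s).
\end{equation}
Moreover,
\begin{equation}\label{deltaS}
\delta(s)=S(s,0).
\end{equation}
\end{proposition}

\begin{proof}
In a system that is linear along $\Pi$, each line $x_2=t\neq0$ in $\Pi$ is a trajectory, with input $v=0$ and speed $dx_1/d\tau'=t$. The equation for its variations is the Brunovsk\'y system itself, so $dx_1$ is a Brunovsk\'y covector along it.

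The curves $t=\text{constant}\neq0$ on the surface are therefore trajectories of $F^\delta$, on which $ds/d\tau'=V/\mu$. This gives $F=Vy_s$ and $h_sV=t\,(1+\delta V)$. The latter is the stated formula for $V$, and both extend to $t=0$ by continuity. The same curves are trajectories of $F$, with $d/d\tau=V\partial_s$. In particular, the $w_j$ are the time derivatives of $w$. Since $w=F_N=V\partial_sy_N$, every $w_j$ vanishes on $t=0$, and $z(0,0)=0$.

Let $t\neq0$. Being a Brunovsk\'y covector, $dx_1$ has no $dw$ component along the surface, and so $dx_1(F^\delta)=t$. By Lemma \ref{time}, $dx_1-t\,\delta\,dy_1$ is a multiple of $\omega$. Its value on $F=Vy_s$ is $t$, whence
\[
dx_1-t\,\delta\,dy_1=t\,p,\qquad\text{where}\qquad p=\frac{\omega}{\omega(F)}.
\]
Evaluating on $y_s$ and $y_t$, we obtain
\[
h_s=t\,\bigl(V^{-1}+\delta\bigr),\qquad h_t=t\,p(y_t).
\]
Since $y_s=F/V$, while $p(F)=1$ and $p(F_w)=0$,
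\[
\partial_s\bigl(p(y_t)\bigr)=V^{-1}\dot p(y_t)+p\bigl(\partial_t(F/V)\bigr)=V^{-1}p^{(1)}(y_t)+\partial_t(V^{-1}).
\]
The integrability condition $h_{st}=h_{ts}$ thus reduces to
\begin{equation}\label{integrability}
t\,p^{(1)}(y_t)=1+\delta\,V.
\end{equation}
The time derivative of $\omega(F)$ is $\omega^{(1)}(F)$, and hence
\[
p^{(1)}(y_t)=\frac{\omega(F)\,\omega^{(1)}(y_t)-\omega^{(1)}(F)\,\omega(y_t)}{\omega(F)^2}=\frac{(\omega\wedge\omega^{(1)})(y_s,y_t)}{V\,\omega(y_s)^2}.
\]
Substitute this and \eqref{omega1} into \eqref{integrability}, use $w_{N-1}=V\partial_sw_{N-2}$, and divide by $V$. The result is the last equation in \eqref{deteq}.

The function $E$ is holomorphic and equals $1$ at the origin. So $U$ is holomorphic, and its value at the origin is given by \eqref{rho}. It follows that $S=\delta-U\partial_sw_{N-2}$ is holomorphic. Finally, \eqref{deltaS} holds because $w_{N-2}(s,0)=0$.
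\end{proof}

\begin{example}\label{ex3}
For the system \eqref{model} with $\delta=0$, the determining equations have the solution $y=(s,t,0,\ldots,0)$, $w=0$. Write $y_2=t\,(1+\psi)$ and linearize in $\psi$ and $\delta$. Using Example \ref{ex2}, we find
\[
\psi_t+2(-1)^{N-1}\,t^{2N-2}\,\partial_s^{2N-2}\psi=\delta(s).
\]
When $n=3$, this is the degenerate heat equation $\psi_t=2t^2\psi_{ss}+\delta(s)$. Its formal solutions $\psi=\sum\psi_j(s)\,t^j$ have $\psi_0$ arbitrary, which reflects the freedom in Kang's normalization. But, whatever $\psi_0$ may be,
\[
\psi_{3j+1}=\frac{2^j\,\delta^{(2j)}(s)}{1\cdot4\cdot7\cdots(3j+1)}.
\]
So all formal solutions diverge unless $\delta$ is entire. In the nonlinear equations, $\psi_0$ does influence these coefficients, and a different argument is needed to rule out cancellations.
\end{example}

\section{The Non-Characteristic Initial Value Problem.}\label{sec:ivp}

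Substituting \eqref{deltaS} into \eqref{deteq} eliminates $\delta$ and leaves an evolution system in $s$. Its initial data are
\begin{equation}\label{data}
z(0,t)=\sum_{j\geq0}\zeta_j\,t^j.
\end{equation}
In this section we estimate $\delta$ in terms of these data, and deduce that few functions $\delta$ can arise.

Fix $R>0$ and an integer $j_0\geq0$. Let $\Theta$ be the space of sequences $\theta=(\theta_j)_{j\geq j_0}$ in $[-1,1]$, with the product of the uniform probability measures, and set
\begin{equation}\label{random}
\delta_\theta(s)=\sum_{j\geq j_0}\theta_j\,(s/R)^j.
\end{equation}
Thus $|\delta_\theta|\leq2$ for $|s|\leq R/2$. Keep $F$ as in Section \ref{sec:det}. Given a positive integer $M$, let $\Theta_M$ be the set of $\theta$ for which $F^{\delta_\theta}$ has a planar linearization such that $\Phi$ is holomorphic and bounded by $M$ on the polydisc of radius $1/M$. Choose one such linearization for each $\theta\in\Theta_M$. The constants below may depend on $F,R,M$, but not on $\theta$.

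The values at the origin of $z$, $V/t$, $\omega(y_s)$, and $U$ are $0$, $1$, $1$, and $\pm\kappa$. By the Cauchy estimates and the Inverse Function Theorem, there is $0<\varepsilon<\min\{1,R/4\}$ such that the following hold on the bidisc $|s|,|t|\leq2\varepsilon$, for all $\theta\in\Theta_M$.
\begin{itemize}
\item The map $z$ takes its values in a fixed closed polydisc, near which $F,\omega,\varpi,\varrho$ are holomorphic.
\item The functions $z$, $z_s$, $z_t$, $S$, $(V/t)^{\pm1}$, $\omega(y_s)^{\pm1}$, $U^{\pm1}$ are holomorphic and uniformly bounded.
\end{itemize}
We call a function \emph{controlled} if it is holomorphic on this bidisc, with a bound independent of the elements of $\Theta_M$ involved.

\subsection{Dependence on the Initial Data.}

Given $\theta,\widehat\theta\in\Theta_M$, we write $\Delta z=z-\widehat z$, and similarly for other quantities.

\begin{proposition}\label{stab}
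There is a constant $C_0>0$ such that, for all sufficiently small $r_0>0$ and all $\theta,\widehat\theta\in\Theta_M$,
\begin{equation}\label{eq:stab}
\sup_{|s|\leq\varepsilon}|\Delta\delta(s)|\leq\exp\bigl(C_0\,r_0^{-4}\bigr)\sum_{j\geq0}(1+j)\,|\Delta\zeta_j|\,r_0^j.
\end{equation}
\end{proposition}

\begin{proof}
For $|s|\leq\varepsilon$, $\ 0<r\leq\varepsilon$, and $a=\sum_j a_j(s)\,t^j$, let
\[
\|a\|=\sum_j|a_j(s)|\,r^j.
\]
This norm is submultiplicative, and $\|ta\|=r\,\|a\|$. If $a$ is controlled, then $\|a\|$ and $\|ta_t\|$ are uniformly bounded. Set $\cN=\|\Delta z\|+\|t\,\Delta y_t\|$.

Let $H$ be a component of $F,\omega,\varpi$, or $\varrho$. Integrating $dH$ along the segment from $\widehat z$ to $z$, we see that $\Delta H(z)$ is a linear combination of the components of $\Delta z$ with controlled coefficients. This applies, in particular, to $\Delta V=t\,\Delta(V/t)$. The first equation in \eqref{deteq} gives $V\Delta y_s=\Delta F-\widehat y_s\,\Delta V$, and so
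\begin{equation}\label{Dy}
t\,\Delta y_s=\mathbf A\,\Delta z,
\end{equation}
where $\mathbf A$ is a controlled matrix. The same holds for $t\,\partial_s\Delta w_j$ when $j<N-2$.

By \eqref{US}, both $U$ and $VS$ are polynomials in the controlled functions $H(z)$, $y_s$, $y_t$, $(V/t)^{-1}$, and $\omega(y_s)^{-1}$. Using
\[
\Delta(ab)=a\,\Delta b+\widehat b\,\Delta a,\qquad \Delta(a^{-1})=-\,\frac{\Delta a}{a\,\widehat a},
\]
we conclude that $t\,\Delta U$ and $t\,\Delta(VS)$ are linear combinations, with controlled coefficients, of the components of $\Delta z$ and $t\,\Delta y_t$. So is $t^2\Delta S$, because $V\Delta S=\Delta(VS)-\widehat S\,\Delta V$. Now \eqref{deltaS}, followed by the last equation in \eqref{deteq}, yields
\begin{equation}\label{est1}
|\Delta\delta(s)|\leq\|\Delta S\|\leq C\,r^{-2}\cN,\qquad \|\Delta z_s\|\leq C\,r^{-2}\cN.
\end{equation}
Dividing \eqref{Dy} by $t$ and applying $t\,\partial_t$, we also obtain
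\begin{equation}\label{est2}
\|t\,\Delta y_{st}\|\leq C_1\,r^{-1}\bigl(\|\Delta z\|+\|t\,\Delta z_t\|\bigr).
\end{equation}

We now move along a ray $s=\sigma e^{i\phi}$, $\ 0\leq\sigma\leq\varepsilon$, while shrinking the radius according to $r=r_0e^{-\sigma}$. Note that $r_0/3\leq r\leq r_0$. If $a$ is holomorphic near the bidisc, then $\|a\|$ is a Lipschitz function of $\sigma$, and
\[
\frac{d}{d\sigma}\,\|a\|\leq\|a_s\|-\|ta_t\|
\]
almost everywhere. Let $\cE(\sigma)=\|\Delta z\|+r_0^2\,\|t\,\Delta y_t\|$, so that $\cN\leq r_0^{-2}\cE$. By \eqref{est1} and \eqref{est2},
\[
\frac{d\cE}{d\sigma}\leq9\,C\,r_0^{-4}\,\cE-\|t\,\Delta z_t\|+3\,C_1r_0\bigl(\|\Delta z\|+\|t\,\Delta z_t\|\bigr).
\]
When $3C_1r_0\leq1$, the right hand side is at most $(9C+1)\,r_0^{-4}\cE$. Gronwall's inequality and \eqref{est1} then give
\[
|\Delta\delta(s)|\leq9\,C\,r_0^{-4}\exp\bigl((9C+1)\,r_0^{-4}\bigr)\,\cE(0).
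\]
Since $\cE(0)$ is bounded by the sum in \eqref{eq:stab}, the result follows.
\end{proof}

\begin{remark}
The essential point is that $\varepsilon$ does not shrink with $r_0$. For a general system of Cauchy--Kovalevskaya type this would be false. It holds here because $t$-derivatives occur only in the last equation of \eqref{deteq}, and only through $y_t$.
\end{remark}

\subsection{Counting the Solutions.}

\begin{theorem}\label{ae}
Let $F$ be a nondegenerate analytic prepared system. For almost every $\theta\in\Theta$, the system $F^{\delta_\theta}$ has no planar linearization.
\end{theorem}

\begin{proof}
Replacing the coordinate $w$ by $F_N(y,w)$ commutes with the operation \eqref{Fdelta}, so we may assume that $F_N=w$. It suffices to show that each $\Theta_M$ has outer measure zero.

Let $k$ be a large integer, and set
\[
r_0=k^{-1/4},\qquad K=C_0+1+\log(R/\varepsilon),\qquad J=\left\lceil\frac{6Kk}{\log k}\right\rceil,\qquad a_j=(1+j)\,\zeta_j\,r_0^j.
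\]
By the Cauchy estimates, $|a_j|\leq C\,(r_0/\varepsilon)^j\leq C\,k^{-j/5}$ once $k$ is large. Thus any two elements of $\Theta_M$ satisfy
\[
\sum_{j\geq J}|\Delta a_j|\leq4\,C\,e^{-6Kk/5}\leq\tfrac12\,e^{-Kk}.
\]
The vector $(a_0,\ldots,a_{J-1})$ lies in a cube of bounded side and of real dimension $2(2N-1)J$. Divide this cube into cells of side at most $e^{-2Kk}$. This can be done with
\[
\exp\bigl(O(kJ)\bigr)=\exp\bigl(O(k^2/\log k)\bigr)
\]
cells. If $\theta,\widehat\theta\in\Theta_M$ give points of the same cell, then $\sum_j|\Delta a_j|\leq e^{-Kk}$ for large $k$. Proposition \ref{stab} and the Cauchy estimates imply that
\[
|\theta_j-\widehat\theta_j|\leq(R/\varepsilon)^j\,e^{(C_0-K)k}\leq e^{-k},\qquad j_0\leq j<k.
\]
The elements of $\Theta_M$ belonging to one cell are therefore contained in a set of measure at most $e^{-k(k-j_0)}$. Consequently, the outer measure of $\Theta_M$ is at most
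\[
\exp\bigl(O(k^2/\log k)-k(k-j_0)\bigr),
\]
which tends to zero as $k\to\infty$.
\end{proof}

\section{Convergence of Formal Equivalences.}\label{sec:formal}

Theorem \ref{ae} concerns transformations. It leaves open the possibility that a divergent transformation produces a convergent normal form. To exclude this, we recover any formal equivalence between nondegenerate analytic systems from an analytic initial value problem. We need the following known result, \cite{EH,G}.

\begin{theorem}\label{EH}
Let $\Psi\colon(\C^N,0)\to(\C^N,0)$ be a holomorphic map germ whose Jacobian determinant is not identically zero. If $X$ is a formal power series such that $X\circ\Psi$ converges, then $X$ converges.
\end{theorem}

Let $F$ be nondegenerate. By \eqref{Bprop}, the determinant of $B_0,\ldots,B_{N-1}$ is an affine function of $w_{N-1}$, which for $z=0$ equals $\pm\bigl(1+(-1)^{N-1}\kappa\,w_{N-1}\bigr)$. Hence
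\begin{equation}\label{Gamma}
\det(B_0,\ldots,B_{N-1})=D(z)\,\bigl(w_{N-1}-\Gamma(z)\bigr),\qquad D(0)\neq0,\qquad \Gamma(0)=\frac{(-1)^N}{\kappa},
\end{equation}
with $D$ and $\Gamma$ analytic. The trajectories on which this determinant vanishes are called \emph{singular}. For small $c=(c_0,\ldots,c_{N-2})$, let $y=\Psi(\tau,c)$, $\ w=w(\tau,c)$ be the singular trajectory determined by
\begin{equation}\label{sing}
\dot y=F(y,w),\quad w_{N-1}=\Gamma(z),\qquad y(0)=0,\quad w_j(0)=c_j,\quad 0\leq j\leq N-2.
\end{equation}
Then $\Psi\colon(\C^N,0)\to(\C^N,0)$ is holomorphic.

\begin{lemma}\label{rank}
The Jacobian determinant of $\Psi$ is not identically zero.
\end{lemma}

\begin{proof}
Give $\tau$ weight $1$ and $c_j$ weight $N-1-j$. The part of lowest weight in $w$ is
\[
w^0=\sum_{j=0}^{N-2}c_j\,\frac{\tau^j}{j!}+\Gamma(0)\,\frac{\tau^{N-1}}{(N-1)!},
\]
of weight $N-1$. Since $y=\int_0^\tau F\,d\tau$, all the terms of $y$ have weight at least $N$. The nonlinear terms of $F$ therefore have weight at least $2N-1$, except for the multiples of $w^2$, which begin in weight $2N-2$. It follows that $y_j=y_j^0+\text{higher weight terms}$, where $y_j^0$ has weight $2N-j$, vanishes at $\tau=0$, and
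\[
\dot y^0_1=y^0_2+\tfrac12\,\kappa\,(w^0)^2,\qquad \dot y^0_j=y^0_{j+1}\quad(2\leq j<N),\qquad \dot y_N^0=w^0.
\]
It suffices to prove the assertion for the weighted homogeneous map $y^0$.

As a function of time, $y_2^0$ is the general polynomial of degree $2N-2$ that has leading coefficient $\Gamma(0)/(2N-2)!$ and vanishes to order $N-1$ at $0$. By Hermite interpolation, $(\tau,y_2^0,\ldots,y_N^0)$ are coordinates on the part of $(\tau,c)$-space where $\tau\neq0$. So we need only show that $y_1^0$ is nonconstant on the curve $y_2^0=\cdots=y_N^0=0$. At a point $(\tau,c)$ of this curve,
\[
y_2^0(\sigma,c)=\frac{\Gamma(0)}{(2N-2)!}\,\sigma^{N-1}(\sigma-\tau)^{N-1}.
\]
Integrating by parts $N-1$ times gives
\[
\int_0^\tau(w^0)^2\,d\sigma=(-1)^{N-1}\,\Gamma(0)\int_0^\tau y_2^0\,d\sigma=-\,\frac1\kappa\int_0^\tau y_2^0\,d\sigma.
\]
Hence $y_1^0=\frac12\int_0^\tau y_2^0\,d\sigma$, which is a nonzero multiple of $\tau^{2N-1}$.
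\end{proof}

\begin{theorem}\label{formal}
Every formal feedback equivalence between two analytic systems, one of which is nondegenerate, is convergent.
\end{theorem}

\begin{proof}
We may assume that both systems are prepared, with $F_N=w$ and $\widetilde F_N=\widetilde w$. By Lemma \ref{equiv}, both are nondegenerate, and the equivalence $(X,W)$ satisfies \eqref{eq:equiv}. In particular $W=dX_N\,F$. The feedback is determined analytically by $W$, so it suffices to prove that $X$ converges.

Substitute the solution of \eqref{sing} into $\widetilde y=X(y)$ and $\widetilde w=W(y,w)$. This gives formal series in $(\tau,c)$ that satisfy $d\widetilde y/d\tau=\widetilde F(\widetilde y,\widetilde w)$. For $c=0$ we have $\widetilde w=O(\tau^{N-1})$, so the corresponding $\widetilde z$ has no constant term. Differentiating \eqref{eq:equiv} with respect to $w$ and $y$ shows that
\[
dX\,B_0=W_w\,\widetilde B_0,\qquad
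\Bigl(\widetilde F_{\widetilde y}-\frac d{d\tau}\Bigr)(dX\,B)=dX\Bigl(F_y-\frac d{d\tau}\Bigr)B-(W_yB)\,\widetilde B_0,
\]
for any vector field $B$ along the trajectory. By induction, $\widetilde B_j$ is a linear combination of $dX\,B_0,\ldots,dX\,B_j$. Thus $\det(\widetilde B_0,\ldots,\widetilde B_{N-1})=0$.

In view of \eqref{Gamma}, the pair $(\widetilde y,\widetilde w)$ is therefore a formal solution of the initial value problem \eqref{sing} for $\widetilde F$, with data
\[
\widetilde c_j(c)=\partial_\tau^{\,j+1}X_N\bigl(\Psi(\tau,c)\bigr)\Big|_{\tau=0},\qquad 0\leq j\leq N-2.
\]
Because $\Psi(0,c)=0$, these data only involve the Taylor polynomial of degree $N-1$ of $X_N$. They are hence analytic in $c$. By the uniqueness of formal solutions of ordinary differential equations,
\[
X\bigl(\Psi(\tau,c)\bigr)=\widetilde\Psi\bigl(\tau,\widetilde c(c)\bigr).
\]
The right hand side converges. Lemma \ref{rank} and Theorem \ref{EH} complete the proof.
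\end{proof}

\section{Divergence of the Normal Form Power Series.}\label{sec:main}

We can now assemble the main theorem. Fix $\rho>0$ and a ground field, $\R$ or $\C$. The power series $a=\sum a_\nu\,\xi^\nu$ with $\|a\|_\rho=\sum|a_\nu|\,\rho^{|\nu|}<\infty$ form a Banach algebra. Let $\cB_\rho$ be the affine Banach space of prepared systems \eqref{prep} whose components belong to this algebra. Every analytic system \eqref{sys} is analytically equivalent to an element of some $\cB_\rho$.

\begin{theorem}\label{main}
For every $n\geq3$ and $\rho>0$, there is a dense $G_\delta$ subset of $\cB_\rho$ whose elements have the following properties.
\begin{itemize}
\item[\rm(i)] Every formal feedback transformation that makes the system linear along $\Pi$ diverges.
\item[\rm(ii)] Every formally equivalent system that is linear along $\Pi$ diverges.
\end{itemize}
In particular, all the Kang normal forms and dual normal forms of such a system diverge, including its canonical and dual canonical forms. Moreover, if $F$ is any nondegenerate analytic prepared system, then $F^{\delta_\theta}$ has properties {\rm(i)} and {\rm(ii)} for almost every $\theta\in\Theta$.
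\end{theorem}

\begin{proof}
A system with no planar linearization satisfies (i), by the comments following Definition \ref{planar}. If it is also nondegenerate, then it satisfies (ii), by Theorem \ref{formal}. The last assertion thus follows from Theorem \ref{ae}.

Write $f=(F,0)$. Let $\cS_M$ be the set of $F\in\cB_\rho$ for which there exist $\Phi,\alpha,\beta$, holomorphic and bounded by $M$ on the polydisc of radius $1/M$, such that:
\begin{itemize}
\item $\Phi(0)=0$, $\ d\Phi(0)=I$, and $\Phi$ takes values in the closed polydisc of radius $\rho/2$;
\item $f(\Phi)+\alpha\,b-d\Phi\,Ax$ vanishes to second order along $\Pi$, and $\beta\,b-d\Phi\,b$ vanishes on $\Pi$.
\end{itemize}
These conditions force $\alpha(0)=0$ and $\beta(0)=1$, and say that \eqref{fb} is a planar linearization. Conversely, every system with a planar linearization lies in some $\cS_M$. By Montel's Theorem, $\cS_M$ is closed.

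The nondegenerate systems form a dense open subset of $\cB_\rho$. Let $F$ be one of them, and take $R=2\rho$ in \eqref{random}. Then $\|\delta_\theta\|_\rho\leq2^{1-j_0}$, and so $F^{\delta_\theta}\to F$ in $\cB_\rho$ as $j_0\to\infty$, uniformly in $\theta$. By Theorem \ref{ae}, $F$ is not an interior point of $\cS_M$. Hence each $\cS_M$ is nowhere dense. By Baire's Theorem, the nondegenerate systems outside $\bigcup_M\cS_M$ form a dense $G_\delta$ set.
\end{proof}

\begin{example}
Let $\delta(s)=\sum_{j\geq0}\theta_js^j$, where the $\theta_j$ are independent and uniformly distributed in $[-1,1]$. Applying the theorem to \eqref{model} with $n=3$, we see that, with probability one, the real analytic system
\[
\dot y_1=\frac{y_2+w^2}{1+\delta(y_1)\,(y_2+w^2)},\qquad \dot y_2=\frac{w}{1+\delta(y_1)\,(y_2+w^2)},\qquad \dot w=u,
\]
has no convergent Kang normal form.
\end{example}

\begin{remark}
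The bound $n\geq3$ is sharp. When $n=2$, the prepared system $\dot y=F(y,w)$, $\dot w=u$, is linearized by taking $F$ as a new coordinate. Note also that the divergent canonical form keeps its value as an invariant. By Theorem \ref{formal}, two nondegenerate analytic systems with the same canonical form are analytically equivalent.
\end{remark}

\section{A Well-Posed Normalization in Dimension Three.}\label{sec:three}

When $n=3$, Kang's normalization removes all the terms of degree $0$ and $1$ in $x_3$. If we instead normalize those of degree $1$ and $2$, the determining equations become a well-posed initial value problem, and the scheme of \cite{OSV} gives convergence directly.

\begin{theorem}\label{three}
Given a nondegenerate analytic system of dimension three, there is exactly one formal feedback transformation that brings it to the form
\begin{equation}\label{newnf}
\dot x_1=x_2+x_3^2+x_2^2\,P(x_1,x_2)+x_3^3\,Q(x_1,x_2,x_3),\qquad \dot x_2=x_3,\qquad \dot x_3=v.
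\end{equation}
This transformation converges, and hence so do $P$ and $Q$. Two such systems are equivalent, formally or analytically, if and only if they have the same $P$ and $Q$.
\end{theorem}

\begin{proof}
Assume that $F=(F_1,w)$ is prepared. For $a,a'\in\C^2$, write $a\wedge a'=\det(a,a')$. By Lemma \ref{equiv}, a transformation to a prepared system $(H,x_3)$ has the form $y=Y(x_1,x_2)$, $\ w=W(x)$, where $dY(0)=\lambda I$ and
\begin{equation}\label{three1}
H\,\partial_1Y+x_3\,\partial_2Y=F(Y,W).
\end{equation}
Conversely, given such a $Y$, equation \eqref{three1} determines $W$ and $H$ by the Implicit Function Theorem. In particular, $W_0=W|_{x_3=0}$ solves $\partial_1Y\wedge F(Y,W_0)=0$, and is thus an analytic function of $(Y,\partial_1Y)$. Below, the derivatives of $F$ are evaluated at $(Y,W_0)$.

The form \eqref{newnf} is characterized by
\begin{align}
\partial_3H&=0,& \partial_3^2H&=2,& &\text{on}\quad x_3=0,\label{c1}\\
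H&=0,& \partial_2H&=1,& &\text{on}\quad x_2=x_3=0.\label{c2}
\end{align}
Let $\gamma=\partial_3W|_{x_3=0}$. Differentiating \eqref{three1} once and twice with respect to $x_3$ gives, at $x_3=0$,
\[
\partial_3H\;\partial_1Y+\partial_2Y=\gamma\,F_w,\qquad \partial_3^2H\;\partial_1Y\wedge F_w=\gamma^2\,F_{ww}\wedge F_w.
\]
Hence \eqref{c1} is equivalent to the determining equations
\begin{equation}\label{CK}
\partial_2Y=\gamma\,F_w,\qquad \gamma^2=\frac{2\,\partial_1Y\wedge F_w}{F_{ww}\wedge F_w}.
\end{equation}
At the origin these require $\gamma=\lambda=2/\kappa$, which fixes the branch of the square root. So \eqref{CK} expresses $\partial_2Y$ as an analytic function of $(Y,\partial_1Y)$.

Conditions \eqref{c2} supply the initial data. The first says that $Y(x_1,0)=e(\sigma(x_1))$, where $e(\sigma)$ is the curve of equilibria $F_1(y,0)=0$, parametrized by $y_1=\sigma$. On this curve $W_0=0$. Differentiating \eqref{three1} with respect to $x_2$, we see that the second condition reads $\partial_1Y\wedge F_w=\gamma\,(F_yF_w)\wedge F_w$. In view of \eqref{CK}, it is equivalent to the analytic ordinary differential equation
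\begin{equation}\label{ode}
\frac{d\sigma}{dx_1}=\frac{2\,\bigl((F_yF_w)\wedge F_w\bigr)^2}{(F_{ww}\wedge F_w)\,\bigl(e'(\sigma)\wedge F_w\bigr)},\qquad \sigma(0)=0,
\end{equation}
whose right hand side equals $2/\kappa$ at $\sigma=0$. The initial value problem \eqref{CK}, \eqref{ode} has exactly one formal solution, and this converges by the Cauchy--Kovalevskaya Theorem. The final assertion follows from uniqueness.
\end{proof}

\section{Final Comments.}

We have shown that the standard feedback normal forms of single-input systems diverge generically in every dimension in which they are nontrivial. The obstruction is already present on the surface swept out by the trajectories $\dot x_1=\text{constant}$, where the determining equations are parabolic. It therefore affects every normal form that is linear along $\Pi$, however the remaining terms are treated.

Three questions are not answered here. First, our divergent systems are generic or random, and we have not exhibited a polynomial one. Second, the proof uses analyticity throughout, and says nothing about normalization by $C^\infty$ feedback. Third, we have constructed a convergent replacement only for $n=3$. Theorem \ref{formal} shows that the formal and analytic classifications of nondegenerate systems agree in all dimensions, and it would be interesting to have an explicit convergent normal form that realizes this classification when $n\geq4$.

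\end{document}
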